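\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\hW}{\hat{W}}
\newcommand{\sh}{^{\sharp}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theo]{Definition}
\newtheorem{rem}[theo]{Remark}

\begin{document}

\title[Surfaces with $p_g=0$, $K^2=3$ and maximal 2-torsion]
{Surfaces with $p_g=0$, $K^2=3$ and maximal 2-torsion: classification and three new families}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

This paper is concerned with the fundamental groups and the moduli of minimal complex surfaces of general type with $p_g=0$ (see \cite{survey}). For $K^2=2$ the surfaces with an \'etale $(\ZZ/2)^3$-cover are well understood, since the cover is an intersection of four quadrics in $\PP^6$ (\cite{Mi}, \cite{MPR}).

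For $K^2=3$ such covers are known from particular constructions. The Keum--Naie surfaces \cite{Na} lie in a 6-dimensional family, found by Mendes Lopes and Pardini \cite{MP1}, with fundamental group $(\ZZ/2)^2\times\ZZ/4$. The tertiary Burniat surfaces have group $Q_8\times\ZZ/2$ and lie in a 4-dimensional irreducible component of the moduli space (\cite{BC1}, \cite{BC2}, \cite{NP}). Finally, Bauer and Catanese \cite{BC3} classified the \emph{4-nodal Burniat type surfaces}, which are quotients of hypersurfaces in a product of three elliptic curves. Their main theorem lists three fundamental groups: the two above, and the central product $P=\mathrm{SmallGroup}(16,13)$ of $\ZZ/4$ and the dihedral group $D_4$ of order 8.

Each of these surfaces has an \'etale $(\ZZ/2)^3$-cover. We classify all the surfaces with this property, with no assumption on how they are constructed.

\begin{definition}
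We denote by $r(S)$ the rank of the pairing
$$\Lambda^2H^1(S,\FF_2)\times H^1(S,\FF_2)\to\FF_2,\qquad (a\wedge b,c)\mapsto abc^2 .$$
\end{definition}

\begin{theo}\label{main}
The minimal surfaces of general type with $p_g=0$, $K^2=3$ and $\dim H^1(S,\FF_2)\geq3$ form exactly five connected components of the Gieseker moduli space. All five are irreducible. They are:
\begin{itemize}
\item[i)] the component of the Keum--Naie surfaces, of dimension $6$, with $\pi_1(S)\cong(\ZZ/2)^2\times\ZZ/4$;
\item[ii)] the component of the tertiary Burniat surfaces, unirational of dimension $4$, with $\pi_1(S)\cong Q_8\times\ZZ/2$ and $r(S)=0$;
\item[iii)] three unirational components of dimension $4$, with $\pi_1(S)\cong(\ZZ/2)^3$ and with $r(S)=1,2,3$ respectively.
\end{itemize}
\end{theo}

Here $\pi_1$ is the topological fundamental group. The families in iii) are given by explicit equations in Section \ref{constr}. As far as we know they are new, and $(\ZZ/2)^3$ had not been realized for $K^2=3$. Neves and Pignatelli \cite{NP} had guessed that ii) is a connected component.

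\begin{cor}\label{cor}
Let $S$ be a minimal surface of general type with $p_g=0$, $K^2=3$. None of the groups $(\ZZ/2)^4$, $D_4\times\ZZ/2$, $P$ is a quotient of $\pi_1(S)$. If $\dim H^1(S,\FF_2)\geq 3$, the ring $H^*(S,\FF_2)$ determines the deformation type of $S$.
\end{cor}

In particular the third case of the theorem of \cite{BC3} has to be corrected. In Remark \ref{corr} we check directly that this family coincides with the family having group $Q_8\times\ZZ/2$. Groups of order 16 with at most two generators, such as the group $\ZZ/4\rtimes\ZZ/4$ of \cite{BFNP}, are not treated here.

Following Miyaoka and Reid, we study the canonical eigensections of the cover. Their squares satisfy three linear relations, as was observed in \cite{NP}. Our main tool is a Stiefel--Whitney class computation which ties these relations to the cup product.

\section{Intersections of three diagonal quadrics}

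Let $S$ be a minimal surface of general type with $p_g=0$, $K^2=3$, and let $X$ be its canonical model. Fix a subgroup $A\cong(\ZZ/2)^3$ of $\Pic(X)$, which we also view inside $H^1(S,\FF_2)$. Let $T\to X$ be the associated \'etale cover and $G$ its group, so that $A$ is the character group of $G$. A \emph{Fano line} is a subset $\{a,b,a+b\}$ of $A^*:=A\setminus\{0\}$, and a \emph{coline} is the complement in $A^*$ of a Fano line.

By \cite[Theorem 1.2]{MP2}, $S$ has no irregular \'etale cover. Hence $q(T)=0$, and for $a\in A^*$ the space $H^0(K_X+a)$ is spanned by one section $x_a$. The $x_a$ form a basis of $H^0(K_T)$. An element $g\neq1$ of $G$ acts by $+1$ on the $x_a$ indexed by a Fano line $g^\perp$, and by $-1$ on the other four. We put $z_a:=x_a^2\in H^0(2K_X)\cong\CC^4$.

\begin{lemma}\label{basic}
1) Any four of the $x_a$ map $T$ onto a surface.

2) The $z_a$ are pairwise independent, no four of them lie in a pencil, and they span $H^0(2K_X)$.

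3) The $x_a$ have no common zero.
\end{lemma}

\begin{proof}
1) Otherwise the image is a rational curve of degree $\delta\geq3$, and $H^0(\PP^1,\OO(\delta))$ embeds equivariantly in $H^0(K_T)$. Some $g\neq1$ acts trivially on $\PP^1$, hence as a scalar on this space. So $\delta=3$, and the Klein group $G/\langle g\rangle$ acts faithfully on $\PP^1$. But lifts of its generators anticommute on $H^0(\OO(3))$, whereas $G$ is abelian.

2) The divisors of the $x_a$ are distinct, and the second claim follows from 1). Suppose that the $z_a$ span a net. Their relations define an intersection $Y$ of four quadrics in $\PP^6$. It covers the plane with branch locus seven lines having at most triple points, so it has only nodes, and $K_Y^2=16$. The dominant map $T\dashrightarrow Y$ has degree at most $24/16$, so it is birational. This is absurd, because $T$ and $Y$ are canonical models and $K_T^2=24$.

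3) We use the vector bundle of Reider's method \cite{Re}. A common zero $p\in S$ is a base point of $|2K_S|$, so there is a locally free extension
$$0\to\OO_S\stackrel{s_0}{\longrightarrow}\mathcal E\to\mathcal I_p(K_S)\to0 .$$
Since $H^1(a)=0$, each $x_a$ lifts to a section $s_a$ of $\mathcal E\otimes a$.

Suppose that $s_a\wedge s_b=0$ for distinct $a,b\in A^*$. Then both sections factor through one saturated line subsheaf. As $a\neq b$, one of them, say $s_a$, vanishes on a divisor $M\neq0$, which we take maximal. Then $\mathrm{div}(x_a)=M+Z$ with $p\in Z$, and $MZ\leq c_2(\mathcal E)=1$. But $MZ=MK-M^2$ is even, and it is positive since nef and big divisors are 1-connected.

Hence $s_a\wedge s_b$ is a nonzero multiple of $x_{a+b}$ for all $a\ne b$. The Pl\"ucker relation among $s_0,s_a,s_b,s_{a+b}$ gives $z_{a+b}\in\langle z_a,z_b\rangle$. Then three of the $z_a$ span all the others, contradicting 2).
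\end{proof}

The linear relations among the $z_a$ thus define an intersection $W\subset\PP^6$ of three diagonal quadrics, and the canonical map is a finite morphism $\psi\colon T\to W$. The threefold $W$ is the $(\ZZ/2)^6$-cover of $\PP^3$ branched on the seven planes $z_a=0$. It is normal, and it is smooth wherever the vanishing $z_a$ are independent. Let $H$ be the hyperplane class. Since $\sum_{a\in A}a=0$, the isomorphism $\omega_W\cong\OO(-H)$ is $G$-equivariant.

A \emph{circuit} is a minimal subset $I\subset A^*$ such that the $z_a$, $a\in I$, are dependent. It has 3, 4 or 5 elements.

\section{Circuits and the cup product}

For $a\in A$ the class $a^2\in H^2(S,\FF_2)$ is the reduction of a torsion class. So it is orthogonal to the reduction of any integral class, and in particular $a^2b^2=0$. Moreover $abc(a+b+c)=\mathrm{Sq}^1(abc)=0$. Hence the formula
$$abc^2=\det(a,b,\Phi c)$$
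defines an endomorphism $\Phi$ of $A$ of trace zero. We call a pair $\{a,b\}\subset A^*$ an \emph{edge} if $ab(a+b)^2=0$, that is, if $\Phi(a+b)\in\langle a,b\rangle$. The three numbers $ab(a+b)^2$ attached to a Fano line add up to zero, so every Fano line contains an edge.

\begin{lemma}\label{parity}
1) The complement of a circuit with five elements is not an edge.

2) Let $I$ be a circuit with four elements. Then either all pairs in $A^*\setminus I$ are edges, or none is. In the first case the $x_a$, $a\in I$, have exactly one common zero on $X$. It is a smooth point, and they generate its maximal ideal.
\end{lemma}

\begin{proof}
Let $I$ be a circuit with at least four elements, with relation $\sum_{c\in I}x_c^2=0$, and let $a,b\notin I$. Let $R_c$ be the real line bundle with $w_1(R_c)=c$, and let $V$ be the sum of the $R_c$ with $c\neq0,a,b$. Expanding $\prod(1+c)$ and using the identities above, we get
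$$w_2(V)=a^2+ab+b^2,\qquad w_4(V)=ab(a+b)^2 .$$

The base scheme of the $x_c$, $c\in I$, is finite on $X$; let $m$ be its total multiplicity. On a blow up of $S$ it becomes a divisor $E$ made of smooth rational curves. Put $N:=K_S-E$, so that $N^2=3-m$. The $x_c$ embed $\OO(-N)$ in $V\otimes\CC$ as an isotropic line subbundle. Taking real parts gives a splitting $V=\OO(-N)\oplus V'$ of real bundles, with $V'$ of rank 3. Thus $w_4(V)=N\cdot(w_2(V)+N)$. We have $E\cdot ab=0$, and $K_S\cdot ab=a^2b^2=0$ by Wu's formula. Therefore
$$ab(a+b)^2\equiv 3-m \pmod 2 .$$

If $|I|=5$, then $m=0$ by Lemma \ref{basic}, 3). If $|I|=4$, the right hand side does not depend on $a,b$, and $m\leq2$ by Lemma \ref{basic}, 1). So for an edge $m=1$.
\end{proof}

\begin{lemma}\label{four}
Let $I$ be a circuit with four elements whose complement consists of edges.

1) If $I$ is a coline, one ruling of the quadric given by $I$ induces a morphism $t\colon T\to\PP^1$, whose fibre $F$ has $K_TF=8$.

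2) Assume that $I$ is not a coline and that its span contains no other $z_a$. Then $\psi$ is birational onto its image. The equations $x_a=0$, $a\in I$, define four nodes of $W$, at each of which $\psi(T)$ has two branches.
\end{lemma}

\begin{proof}
The $x_a$, $a\in I$, have eight common zeros on $T$, forming one orbit. At each of them $\psi$ is an immersion, and the tangent plane gives a line on the quadric.

1) $G$ acts on the four coordinates with determinant 1, so the eight lines lie in one ruling. The projection contracting them induces a morphism on $T$. On the blow up of the eight points we have $K_T-E=F+F'$, with $F'$ coming from the other ruling. Hence $K_TF=FF'=(24-8)/2$.

2) The complement of $I$ is a basis of $A$. The element $g$ which is $-1$ on this basis fixes the four nodes. It has signs $(+,+,+,-)$ on $I$, so it exchanges the rulings. Each node has two preimages, exchanged by $g$, and so their tangent planes have distinct images.
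\end{proof}

\begin{lemma}\label{three}
Let $I$ be a circuit with three elements, and let $\ell=g^\perp$ be the Fano line of their differences.

1) The conic given by $I$ induces a fibration $t\colon T\to\PP^1$ with $K_TF=8$. For $a\in I$ we have $\mathrm{div}(x_a)=M_a+Z$ on $X$, where $M_a$ pulls back to two fibres, and $Z$ is an integral Cartier divisor with $KZ=1$, $Z^2=-1$.

2) At most one element of $\ell$ is trivial on $Z$.

3) $I$ is not a Fano line.
\end{lemma}

\begin{proof}
1) We work first on $S$ and on its cover. Let $Z$ be the common part of the three divisors, and $M:=K-Z$. Then $M$ pulls back to $2F$, where $F$ moves in a pencil without fixed part. The base scheme of this pencil is $G$-invariant, so 8 divides $F^2=2M^2$. Since $M^2\leq KM\leq3$, we get $M^2=0$, and then $KM=2$, $KZ=1$, $Z^2=-1$.

The Stein factorization of $t$ has base $\PP^1$, on which $g$ acts trivially. If its finite part has degree $\delta$, then $g$ is a scalar on $H^0(\OO(2\delta))\subset H^0(K_T)$. So $\delta=1$.

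A $(-2)$-curve $\theta$ lifts to the cover, so $M\theta$ is even. If $M\theta>0$, then $(Z-\theta)^2=2M\theta-3\geq1$ and $K(Z-\theta)=1$, against the index theorem. Hence $t$, $M_a$ and $Z$ descend to the canonical models, where $KZ=1$ forces $Z$ to be integral. Note that $\omega_Z\cong\OO_Z$.

2) Otherwise $Z$ lifts to $T/\langle g\rangle$. Since $Z\cdot2M=4$, the map $t$ has degree 1 on the lift. This contradicts $p_a(Z)=1$.

3) Suppose that $I=\ell=\{a,b,c\}$, and let $\xi\in A^*\setminus\ell$. On $M_a$ the bundle $a=M_b-M_c$ is trivial, and the normal bundle is $a+b$. A fibre of $t$ has only constant functions, so $H^0(M_a,\xi+a+b)=0$. By Riemann--Roch $h^0(M_a,K+\xi)=1$. Hence a nonzero combination $u$ of $z_\xi$ and $z_{\xi+a}$ vanishes on $M_a$.

The bundle $2K-M_a=K+Z+a$ restricts to $a$ on $Z$. If this restriction is nontrivial, $u$ vanishes on $M_a+Z$, so it is a multiple of $z_a$. By 2) this happens for two elements $a,b$ of $\ell$, and for every $\xi$. Then $z_a,z_b,z_\xi$ span all seven squares, contradicting Lemma \ref{basic}.
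\end{proof}

\begin{lemma}\label{image}
If a circuit is disjoint from the Fano line $\ell=\{a,b,a+b\}$, then $\Phi(A)\subset\langle a,b\rangle$.
\end{lemma}

\begin{proof}
Write $\ell=g^\perp$. The conic, or a ruling of the quadric, gives an equivariant rational map $T\dashrightarrow\PP^1$, where $G/\langle g\rangle$ acts faithfully on $\PP^1$. Embed $\PP^1$ equivariantly as the Fermat conic. On a blow up of $S$ we get an isotropic line subbundle of $(R_a\oplus R_b\oplus R_{a+b})\otimes\CC$. As in Lemma \ref{parity}, it splits off, so $a^2+ab+b^2$ is the reduction of an integral class. Hence $abc^2=0$ for all $c$.
\end{proof}

\section{The configuration of the seven squares}

Let (K) be the condition that six of the $z_a$ span only a net, and assume that it fails. Then the coefficient of $z_a$ is a nonzero linear form on the 3-dimensional space of relations. It defines a point $a\sh\in\PP^2$; these seven points are the Gale transform of the $z_a$. No three of them coincide, by Lemma \ref{basic}.

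Given a line through two distinct points of the configuration, we call the set of all $a$ with $a\sh$ on it a \emph{block}. The blocks are exactly the complements of the circuits. So they have at most four elements, and the previous section shows:
\begin{itemize}
\item[(a)] a block with two elements is not an edge, and in a block with three elements all pairs or no pairs are edges;
\item[(b)] a block with four elements contains a Fano line, and every Fano line inside a block contains $\Phi(A)\setminus\{0\}$.
\end{itemize}

\begin{prop}\label{config}
If (K) fails, one of the following holds.
\begin{itemize}
\item[(B)] $\Phi=0$, and $A^*$ is the union of three circuits of size three with a common element $\eta$.
\item[(1)] $\Phi$ has rank $\leq1$. For a Fano line $\{c,c',c''\}$ with coline $\{\xi_1,\dots,\xi_4\}$, the sets $\{\xi_1,\xi_2,\xi_3\}$ and $\{c,c',c'',\xi_4\}$ are blocks, the $\xi_i\sh$ are distinct, and $c\sh=\xi_4\sh$. Moreover $(c')\sh=(c'')\sh$ if and only if $\Phi=0$.
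\item[(2)] $\Phi$ has rank 2 and the seven points are distinct. For a Fano line $\{c_1,c_2,c_3\}$, its coline $\{\xi,\xi+c_1,\xi',\xi'+c_1\}$ and the sets $\{c_1,c_3,\xi,\xi+c_1\}$, $\{c_1,c_2,\xi',\xi'+c_1\}$ are circuits.
\item[(3)] $\Phi$ has rank 3, the seven points are distinct, and no block contains a Fano line. For a Fano line $\{\beta_i\}_{i\in\ZZ/3}$ and an element $\eta$ outside it, the sets $\{\eta,\beta_i,\beta_i+\eta,\beta_{i-1}+\eta\}$ are circuits.
\end{itemize}
All pairs in $\{\xi_1,\xi_2,\xi_3\}$, and in the complements of the circuits named in (2) and (3), are edges.
\end{prop}

\begin{proof}
\emph{Rank 0.} Every block has three or four elements. Let $k$ be the number of double points. If $k=3$ we get (B).

If $k=2$, the three simple points are collinear. Otherwise each side of their triangle contains a double point, and two sides contain the same one, which is absurd. This gives (1).

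If $k=1$, consider the ten pairs of simple points. At most two are collinear with the double point, and at most six are collinear with a third simple point. So some block has two elements, a contradiction.

If $k=0$, joining a block of size four to a point outside it would produce nine points. So all blocks have size three and we get the Fano configuration, which does not exist over $\CC$. (This fact is used in a similar way in \cite[\S4]{MP1}.)

\emph{Rank 1.} Here $\Phi^2=0$. Let $c$ span the image, let $c,c',c''$ be the nonzero elements of the kernel, and let $\xi_i$ be the other elements. The edges are the pairs inside $\{c,c',c''\}$ or inside $\{c,\xi_1,\dots,\xi_4\}$. Every block of size four contains $c$.

If $\xi_1\sh=\xi_2\sh$, the blocks joining this point to $c'$ and to $c''$ have size four by (a). Both contain $c$, so they coincide and have five elements. Hence the $\xi_i\sh$ are distinct. They do not all lie on one line through $c\sh$, so some block contains two of them and not $c$. By (a) it is, say, $\{\xi_1,\xi_2,\xi_3\}$. The three lines $\xi_4\sh\xi_i\sh$ must then all pass through $c\sh$, so $c\sh=\xi_4\sh$. Any block containing $c',c''$ contains $c$, so it equals $\{c,c',c'',\xi_4\}$. As this block is unique, $(c')\sh\neq(c'')\sh$.

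\emph{Rank 2.} Let $\ell:=\Phi(A)\setminus\{0\}$. At most one block $L$ has size four, and it contains $\ell$. Every edge not inside $L$ lies in a block which is a triangle of edges, and no such block is a Fano line other than $\ell$.

Suppose that $\Phi$ is not nilpotent. Its kernel is spanned by some $e\notin\ell$, and it acts on $\ell$ as the identity or as a transposition. The pairs $\{a,a+e\}$, $a\in\ell$, are edges. In the first case the only triangle containing $\{a,a+e\}$ is the Fano line $\{a,e,a+e\}$. In the second case there is no such triangle when $\Phi a\neq a$. So $L$ contains two of these edges, which is impossible.

Hence $\Phi$ is nilpotent. With suitable names $\Phi c_1=0$, $\Phi c_2=c_1$, $\Phi\xi=c_2$, $\Phi\xi'=c_3$. The edges form exactly three triangles:
$$\ell,\qquad\{c_3,\xi,\xi+c_1\},\qquad\{c_2,\xi',\xi'+c_1\}.$$
The last two are blocks, since each has an edge not inside $L$. If $L$ exists, say $\xi\in L$, then two blocks contain $c_3$ and $\xi$, so $c_3\sh=\xi\sh$. The block joining this point to $\xi'$ then violates (a). So $L$ does not exist, and $\ell$ is a block. If $a\sh=b\sh$, then $a,b\in\ell$ by (b), and the edge $\{a,b\}$ would lie in two blocks. So the points are distinct.

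\emph{Rank 3.} By (b) no block contains a Fano line. So the points are distinct, and every edge lies in a block which is a triangle of edges. If the characteristic polynomial is $x^3+x+1$, the edges form a 7-cycle, which is impossible. Otherwise it is $x^3+1$, and $\Phi\eta=\eta$, $\Phi\beta_i=\beta_{i+1}$. The only neighbours of $\beta_i+\eta$ are $\beta_i$ and $\beta_{i+1}$, so these three elements form a block. This gives (3).
\end{proof}

\section{The Keum--Naie and the Burniat case}

We use the following result of Mendes Lopes and Pardini \cite[\S\S2, 7]{MP1}. Consider the surfaces with $p_g=0$, $K^2=3$ having an involution through which the bicanonical map factors, and whose quotient is birational to an Enriques surface. They form an irreducible family of dimension 6, which contains the Keum--Naie surfaces, and their fundamental group is $(\ZZ/2)^2\times\ZZ/4$.

\begin{prop}\label{KN}
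In case (K) the surface $S$ belongs to this family.
\end{prop}

\begin{proof}
Let the $z_a$, $a\neq\eta$, span a net. Their relations define a K3 surface $Y\subset\PP^5$ of degree 8 with at most nodes, and $T\dashrightarrow Y$ is dominant.

The net has a base point. Indeed, a coline missing $\eta$ contains a circuit $I$. If $|I|=4$ we apply Lemma \ref{parity}, since the complementary Fano line contains an edge. If $|I|=3$, a third generator of the net vanishes at some point of $Z$.

So $T\dashrightarrow Y$ has degree less than $24/8$. It is not birational, so it has degree 2. Its involution $\sigma$ commutes with $G$, hence acts on each $x_a$ by a sign and fixes all $z_a$. Thus the bicanonical map of $S$ factors through the involution induced by $\sigma$, whose quotient is birational to $Y/G$.

The group $G$ acts on $H^0(\omega_Y)$ through $\eta$. So $Y/G$ is an Enriques surface with rational double points, provided that each $g$ with $\eta(g)=-1$ acts freely on $Y$. Put $\ell=g^\perp$. If $g$ has a fixed point, then $\ell$ or $\ell+\eta$ is a circuit. The first case is excluded by Lemma \ref{three}, 3). In the second case the $z_a$, $a\in\ell$, are nonzero and proportional on the curve $Z$ of $\ell+\eta$. So these three $x_a$ vanish at the same point of $Z$, and all of $\ell$ is trivial on $Z$. This contradicts Lemma \ref{three}, 2).
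\end{proof}

\begin{prop}\label{Bur}
In case (B), $T$ is equivariantly birational to a surface
$$u_i^2-v_i^2=x^2\quad(i=1,2,3),\qquad u_1u_2u_3=x\Big(\nu_0x^2+\sum_{i=1}^3\nu_iu_i^2\Big),$$
with an action of $G$ which does not depend on the $\nu_i$.
\end{prop}

\begin{proof}
Let the circuits be $\{\eta,a_i,b_i\}$, with sections $x,u_i,v_i$ scaled so that $u_i^2-v_i^2=x^2$. The elements $d_i:=a_i+b_i$ have sum $\eta$, and $d_i\neq\eta$ by Lemma \ref{three}, 3). So they form a basis of $A$. After exchanging some $a_i$ with $b_i$ we have $a_1+a_2+a_3=\eta$. Since the seven elements are distinct, this forces $a_i=\eta+d_{i+1}$ for all $i$, after renumbering. So the action is determined.

The three curves $Z_i$ of Lemma \ref{three} map onto distinct lines of $\PP^3$. By degree, $\mathrm{div}(x)=Z_1+Z_2+Z_3$. Hence $u_1u_2u_3/x$ is a regular section of $2K_X$ (compare the unprojection variables of \cite{NP}). This gives the cubic equation. It cuts on $W$ a surface of degree 24, so it remains to show that $\psi$ is birational onto its image.

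By Lemma \ref{parity}, $u_1,v_1,u_2,v_2$ have eight common zeros on $T$, and $\psi$ is an immersion at each of them. They lie over $Z_1\cap Z_2$, so $x$ vanishes there to order at least 2. Hence at each of them $du_1=\epsilon_1dv_1$, $du_2=\epsilon_2dv_2$, $u_3=\epsilon_3v_3$ for certain signs $\epsilon_i$. Since the $d_i$ form a basis, $G$ permutes the triples of signs simply transitively. So the eight germs have distinct images.
\end{proof}

\section{Three new families}\label{constr}

For $r=1,2,3$ we give a threefold $\hW$ with a $G$-action, and an invariant rational section $f$ of $\OO(2H)$. The threefold is either $W$ or a crepant modification of $W$ inside a $\PP^4$-bundle over the line with coordinates $(t_0:t_1)$. We write $\mathrm{div}(f)=\Sigma-\Lambda$. In each case $H^2\Lambda=8$, and $\Sigma$ will be singular along a curve $D\subset\Lambda$.

\subsection*{Family 1}
The seven coordinates are $(t_0^2\pm t_1^2)w$, $t_0t_1w$, $p\pm q$, $x$, $y$. Put $c_+:=t_0^2-\kappa^2t_1^2$ and $c_-:=t_1^2-\kappa^2t_0^2$. The equations are
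$$\hW:\quad pq=c_+c_-w^2,\qquad x^2-y^2=p^2+q^2+2\lambda pq,$$
\begin{multline*}
f=\frac{p}{c_+}\big((t_0^2+\kappa^2t_1^2)p-2\kappa t_0t_1x\big)+\frac{q}{c_-}\big((t_1^2+\kappa^2t_0^2)q+2\kappa t_0t_1x\big)\\
+2\lambda(1-\kappa^4)t_0^2t_1^2w^2+\mu y^2+\nu pq .
\end{multline*}
The group $G$ has generators $g,\sigma_1,\sigma_2$. Here $g$ changes the signs of $w,y$, and $\sigma_1$ those of $t_1,p,q,y$. The element $\sigma_2$ changes the signs of $x,y$, and exchanges $t_0$ with $t_1$ and $p$ with $q$. The divisor $\Lambda$ is the orbit of the quadric cone $\{t_0=\kappa t_1,\ q=0\}$, and $D$ is the orbit of the line $\{y=0,\ x=p\}$ on this cone.

\subsection*{Family 2}
Put $p=t_0y_0$, $q=t_1y_1$, $p'=t_0y_1$, $q'=t_1y_0$. The seven coordinates are $x_1,x_2,x_3$, $p\pm q$, $p'\pm q'$. The equations are
$$\hW:\quad x_1^2+x_3^2=p^2+q^2+2\lambda pq,\qquad \kappa^2x_1^2+x_2^2=p'^2+q'^2+2\mu pq,$$
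\begin{multline*}
f=\frac{(t_0^4+t_1^4)y_0y_1-(t_0^2+t_1^2)x_1x_2-(t_0^2-t_1^2)\kappa x_1x_3}{t_0t_1}\\
+\lambda(p'^2+q'^2)+\mu(p^2+q^2)+\nu pq .
\end{multline*}
Here $g$ changes the signs of $y_0,y_1$, and $\sigma_1$ those of $t_1,y_1,x_2,x_3$. The element $\sigma_2$ changes the signs of $x_1,x_2$, and exchanges $t_0$ with $t_1$ and $y_0$ with $y_1$. We have $\Lambda=\{t_0t_1=0\}$. The curve $D$ is the orbit of the rational normal quartic
$$t_1=0,\qquad (y_0:x_1:x_3)=(y_1:x_2:\kappa x_1)\qquad(t_0=1).$$

\subsection*{Family 3}
The coordinates $x,v_i,u_{i+1}$, $i\in\ZZ/3$, have characters $\eta,\beta_i,\beta_i+\eta$. Put $P_i:=\mu_iu_{i+1}+v_i$ and $Q_i:=\mu_iu_{i+1}-v_i$. The equations are
$$\hW=W:\quad P_iQ_i=u_i^2-x^2,\qquad f=\frac{P_1P_2P_3+Q_1Q_2Q_3+2u_1u_2u_3}{x}+\nu x^2 .$$
We have $\Lambda=\{x=0\}$, and $D$ is the support of $\Sigma\cap\Lambda$.

\medskip
Each family has four parameters. For general values, the only circuits with at most four elements are those forced by the corresponding case of Proposition \ref{config}. This is read off from the $3\times3$ minors of the three relations.

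\begin{prop}\label{smooth}
For general parameters the normalization $T$ of $\Sigma$ is smooth, $K_T=H$, and $G$ acts freely on $T$.
\end{prop}

\begin{proof}
We check the following facts in each case.
\begin{itemize}
\item[i)] $\Sigma$ is smooth outside $D$.
\item[ii)] At the points of $D$ where $\hW$ is smooth, $\Sigma$ has an equation $d^2+s^2h=0$. Here $d,s$ are part of a coordinate system and $\Lambda=\{s=0\}$. The surface $\delta^2+h=0$, where $\delta=d/s$, is smooth.
\item[iii)] The other points of $D$ are nodes of $\hW$. There the linear part of an equation of $\Sigma$ cuts the tangent cone in two distinct planes.
\end{itemize}
In iii), $\Sigma$ is a hypersurface singularity with quadratic part of rank 2, and it is singular along $D$. By the Morse lemma it consists of two smooth transversal branches. The stabilizer of the node exchanges the rulings, as in Lemma \ref{four}, so it exchanges the branches.

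So $T$ is smooth. By ii) the conductor is cut by $\Lambda$, and $K_T=(-H+\Sigma-\Lambda)|_T=H$. The group $G$ has finitely many fixed points on $W$. For freeness it is therefore enough to look at the base locus of the linear system in which $\Sigma$ moves.

\emph{Family 1.} Set $t_1=1$, $t_0=t$, and vary $\mu,\nu$. Outside $\Lambda$ the base locus lies in $\{y=pq=0\}$. Up to $G$, this consists of the curves $\{w=q=y=0,\ x=\pm p\}$ and $\{t=\kappa,\ p=y=0,\ x=\pm q\}$. On them $f$ equals respectively
$$p^2(t\mp\kappa)^2/c_+,\qquad 2\kappa^2c_-(\lambda\mp1)w^2+(1\pm\kappa^2)^2q^2/c_- .$$
Outside $\Lambda$ the first has no zeros and the second has simple zeros.

The singular locus of $\hW$ consists of the four vertices of $\Lambda$, which are nodes, and of the curves $w=p=q=0$. On these curves $f=\mu y^2\neq0$ outside $\Lambda$. Near their points with $c_+=0$, the equation $f=0$ says that $p/c_+$ equals a unit $e$. So $\Sigma$ is the smooth surface $p=c_+e$, $q=c_-w^2/e$. With Bertini's theorem this proves i).

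Along $D$ set $p=1$ and use the coordinates $y,c_+,w$. Then $q=c_+c_-w^2$ and $x=1+\lambda q+y^2/2+\cdots$. For $y=0$ the terms of first order in $c_+$ cancel, and
$$c_+f=(\text{unit})\,y^2+c_+^2h,\qquad h|_D=h_0(w)+\nu c_-w^2,\quad h_0(0)\neq0 .$$
For general $\nu$ the zeros of $h|_D$ are simple, which gives ii). At the vertex, $\Sigma$ has equation $qf$, with linear part proportional to $x-p-\lambda q$. It cuts the planes $y^2=(\lambda^2-1)q^2$, which gives iii).

The elements outside $\langle g\rangle$ have fixed points only in fibres with $c_+c_-\neq0$, and these fibres contain no base points. The element $g$ fixes on $\Sigma$ only the nodes and the points $w=0$ of $D$. At the latter $\delta=y/c_+$ is nonzero, and $g$ changes its sign.

\emph{Family 2.} Vary $\nu$. Outside $\Lambda$ the base locus lies in $y_0y_1=0$. On each of the four curves $y_0=y_1=0$, the section $t_0t_1f$ is a nonzero multiple of $t_0^2$ or of $t_1^2$. The surface $y_1=0$, $y_0=1$ is smooth outside $\Lambda$ and does not depend on $\lambda,\mu$. On it $f$ is $\lambda t_1^2+\mu t_0^2$ plus a fixed term, so it cuts a smooth curve. The case $y_0=0$ is symmetric. This proves i).

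Set $t_0=1$, $t_1=s$, $\tilde y_0=y_0+\lambda sy_1$, $\tilde y_1=y_1+\mu sy_0$. Modulo $s^2$ the equations become
$$\tilde y_0^2=x_1^2+x_3^2,\qquad \tilde y_1^2=x_2^2+\kappa^2x_1^2,\qquad sf=\tilde y_0\tilde y_1-x_1x_2-\kappa x_1x_3 .$$
The last expression is the polar form of two points of a conic, so it vanishes doubly where they coincide. This gives the equation $d^2+s^2h=0$.

Changing $\nu$ adds a multiple of $y_0y_1$ to $h$. On $D$ this product vanishes only at the nodes and at the points $y_0=y_1=0$. At the latter we may choose $d$ odd under $g$. Then $h\neq0$ there, as one sees by restricting to the curve $y_0=y_1=0$. So $h|_D$ has simple zeros, which gives ii). At the nodes the linear part is $\tilde y_0\mp x_1$ or $\tilde y_1\mp\kappa x_1$. It cuts the planes $x_3^2=(1-\lambda^2)s^2$ or $x_2^2=(1-\mu^2)s^2$, which gives iii).

The fixed points on $\Sigma$ with $pq=0$ are the nodes and the points $y_0=y_1=0$ of $D$. The latter have stabilizer $\langle g\rangle$, and $g$ changes the sign of $\delta\neq0$.

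\emph{Family 3.} Varying $\nu$ gives i). On $D$ we have $P_1P_2P_3=Q_1Q_2Q_3=-u_1u_2u_3$. It follows that $u_1u_2u_3$ vanishes on $D$ only at the twelve nodes $x=u_i=u_{i+1}=v_i=0$. Elsewhere put $\tau_i:=P_i/u_i$ and $\tau:=\tau_1\tau_2\tau_3$. Then
\begin{equation}\label{torus}
\Lambda=\Big\{\prod(\tau_i+\tau_i^{-1})=8\mu_1\mu_2\mu_3\Big\},\qquad \frac{xf}{u_1u_2u_3}\Big|_\Lambda=\frac{(\tau+1)^2}{\tau}.
\end{equation}
For general $\mu_i$ the curve $\tau=-1$ on $\Lambda$ is smooth.

The numerator of the first term of $f$ is invariant under the involution $x\mapsto-x$ of $W$. So $\Sigma$ has an equation $d^2+x^2(h_0+ex)=0$, with $d,h_0$ invariant and $e$ a unit. The surface $\delta^2+h_0+ex=0$ is smooth along $x=0$, since its $x$-derivative is $e$ where $\delta=0$. This gives ii). At a node the linear part is a multiple of $P_i$ or of $Q_i$, which gives iii). The nodes are the only fixed points with $x=0$.
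\end{proof}

To compute the fundamental group we extend $T$ to a threefold, in the spirit of \cite{NP} and \cite{BFNP}.

\begin{lemma}\label{lef}
Let $Y$ be a normal projective threefold with simply connected smooth locus, and let $Y\to\PP^n$ be a morphism which is quasi-finite outside a curve. Then every smooth hyperplane section of $Y$ is connected and simply connected.
\end{lemma}

\begin{proof}
The section is diffeomorphic to a general one, which is irreducible. Let $U$ be the smooth locus minus the curve. By \cite[II.1.2]{GM} a general hyperplane section of $U$ is simply connected, and it is a dense open set in the section of $Y$.
\end{proof}

\begin{theo}\label{exist}
For general parameters in Family $r$, the quotient $S=T/G$ is a minimal surface of general type with $p_g=0$, $K^2=3$, $\pi_1(S)\cong(\ZZ/2)^3$ and $r(S)=r$.
\end{theo}

\begin{proof}
Add a coordinate $v$ of degree 1 and define a threefold $Y'$ as follows. In Family 1 replace $f=0$ by $f=yv$, and in Family 3 by $f=xv$. In Family 2 replace $\kappa x_1$ by $x_4:=\kappa x_1+v$ in both places where it occurs.

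Then $\Sigma=Y'\cap\{v=0\}$. The local equations found above hold for $Y'$ along $\Sigma$, with one more coordinate. Hence $T$ is the section $v=0$ of the normalization $Y$ of $Y'$. We check the hypotheses of Lemma \ref{lef} for $Y\to\PP^7$.

In Family 3 the map is finite, and $Y$ contains the smooth open set $W\setminus\Lambda$. A general hyperplane section of this set is the Milnor fibre of the cone over a smooth complete intersection curve, so it is simply connected. By \cite[II.1.2]{GM}, so is $W\setminus\Lambda$.

In Families 1 and 2, $Y$ is fibred over $\PP^1$. By Nori's lemma \cite[Lemma 1.5]{No}, its smooth locus is simply connected if every fibre has a reduced component and the general fibre has simply connected smooth locus.

In Family 1, $Y'$ is isomorphic to $\hW$ where $y\neq0$ outside $\Lambda$, so every fibre has a reduced component. The general fibre $\hW_t$ has simply connected smooth locus, since its open set $p\neq0$ is the $A_3$ Milnor fibre $x^2-y^2=w^4+2\lambda w^2+1$. The curve $E=\{y=0\}\subset\hW_t$ is smooth and irreducible, and $f|_E$ has simple zeros. Away from the point where only $v$ is nonzero, $Y'_t$ is obtained by blowing up these zeros and removing the strict transform of $E$. A meridian of $E$ is contractible inside an exceptional curve, so the smooth locus of $Y'_t$ is simply connected. The coordinates determine $t$ where $w\neq0$, and on the surfaces $w=0$ the function $f/y$ depends on $t$. So the map is quasi-finite outside a curve.

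In Family 2 the coordinates determine $t$ outside the curve $y_0=y_1=0$. For $t_0t_1\neq0$ this curve meets $Y'_t$ in four points:
$$x_2=x_4=x_1^2+x_3^2=0\qquad\text{and}\qquad x_1=x_3=x_2^2+x_4^2=0 .$$
They are nodes of $Y'_t$, because $\lambda^2,\mu^2\neq1$. Every component of $Y'_t$ contains one of them, so $Y'_t$ is a reduced surface. The other two fibres of $Y$ are reduced along $T$ by ii). A singular curve of $Y$ misses $T$, so it is contracted in $\PP^7$ and lies in $y_0=y_1=0$. Thus the general fibre is a K3 surface with exactly four nodes. The smooth locus of a K3 surface with at most seven nodes is simply connected \cite[Lemma 1.9]{KZ}.

So $T$ is connected and simply connected, and $\pi_1(S)=G$. As $K_T=H$ is nef with $K_T^2=24$, the surface $S$ is minimal of general type with $K_S^2=3$. Noether's inequality for $T$ reads $24\geq16\chi(\OO_S)-6$, so $\chi(\OO_S)=1$ and $p_g(S)=0$. The seven coordinates are then the sections $x_a$. Their configuration fits only case $(r)$ of Proposition \ref{config}, with $(c')\sh\neq(c'')\sh$ if $r=1$. Hence $r(S)=r$.
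\end{proof}

\section{The equations in the remaining cases}

\begin{theo}\label{equations}
In case $(r)$ of Proposition \ref{config}, $\Phi$ has rank $r$, and $T$ is equivariantly birational to a surface $\Sigma$ of Family $r$.
\end{theo}

\begin{proof}
\emph{The threefold.} In case (3), rescaling the coordinates gives the quadrics of Family 3, with all $\mu_i\neq0$. We put $\hW=W$.

In case (2), write the quadric of the coline as $pq=p'q'$, in such a way that the morphism of Lemma \ref{four} is $(t_0:t_1)=(p:q')$. The other two relations give $\hW$ as in Family 2, with $\kappa\neq0$. The coefficients of $p^2+q^2$ and of $p'^2+q'^2$ are indeed nonzero, because the seven points are distinct.

In case (1), parametrize the conic of the circuit $\{\xi_1,\xi_2,\xi_3\}$, and put $x=x_c$, $y=x_{\xi_4}$, $p+q=x_{c'}$, $p-q=x_{c''}$. One relation says that $pq$ is $w^2$ times an invariant quartic in $t$. This quartic is not a square, since no set $\{c',c'',\xi_i\}$ is a circuit. So we obtain
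$$\hW:\quad pq=c_+c_-w^2,\qquad x^2-y^2=\epsilon(p^2+q^2)+2\lambda pq,$$
with $\kappa^4\neq0,1$. Here $\epsilon=0$ if $\Phi=0$, and $\epsilon=1$ otherwise.

In all cases $\hW$ is normal and Gorenstein, with $\omega_{\hW}=\OO(-H)$. By Lemmas \ref{four} and \ref{three}, $\psi$ lifts to a finite birational morphism onto a surface $\Sigma\subset\hW$.

\emph{The section $f$.} The trace map $\psi_*\omega_T\to\omega_\Sigma$ gives an invariant section of $\omega_\Sigma(-H)$. We have $H^0(\hW,-2H)=H^1(\hW,-2H)=0$, the latter by Mumford's vanishing theorem. So this section lifts uniquely to $\omega_{\hW}(\Sigma-H)=\OO(\Sigma-2H)$. The inverse of the lift is an invariant rational section $f$ of $\OO(2H)$. It has $\mathrm{div}(f)=\Sigma-\Lambda$, where $\Lambda\geq0$ and $H^2\Lambda=8$.

The trace map is onto outside $\Lambda$, so $\Sigma$ is normal there. Hence $\Lambda$ contains the nodes of Lemma \ref{four}, 2). Conversely, the trace map is onto wherever $\Sigma$ is smooth. Therefore:
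\begin{itemize}
\item[$(*)$] $\Sigma$ is singular at each point of $\Sigma\cap\Lambda$ where $\hW$ is smooth.
\end{itemize}
In cases (1) and (2), the general fibre of $\hW$ is a quartic surface, and $\Sigma$ meets it in a curve of degree $K_TF=8$. So $f$ has no poles on it, and $\Lambda$ is contained in fibres.

We now determine the polar part of $f$ in each case. Let $f_0$ be a section of the corresponding family with the same polar part. Its zero divisor is singular along $D$, since that computation in Proposition \ref{smooth} holds for all parameters. By $(*)$, the difference $f-f_0$ is then an invariant quadric vanishing on $D$.

\emph{Case (1).} Each of the four fibres $c_+c_-=0$ contains a node, and $G$ permutes these fibres transitively. So $\Lambda$ has a $g$-invariant part of degree 2 in each of them. After renaming, $\Lambda$ is the orbit of $\Lambda_0=\{t_0=\kappa t_1,\ q=0\}$.

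On this fibre $c_+f$ is a quadric vanishing on the surface $p=0$. So it equals $pL$ on $\Lambda_0$, with $L\neq0$ linear. By $g$-invariance, $L$ is a combination of $x$ and $p$. Where $w\neq0$, the section $qf$ is a local equation of $\Sigma$, and it restricts to $c_-w^2L$ on $\Lambda_0$. By $(*)$, $L$ cuts a double line on the quadric $\Lambda_0=\{x^2-y^2=\epsilon p^2\}$.

This is impossible for $\epsilon=0$, since $L$ cuts a reduced line on each of the two planes. So $\epsilon=1$, and we may assume that $L$ is proportional to $x-p$. This is the polar part of Family 1. The invariant quadrics vanishing on $D$ are spanned by $y^2$ and $pq$.

\emph{Case (2).} The nodes lie in the two fibres $t_0t_1=0$, which are irreducible of degree 4. Hence $\Lambda=\{t_0t_1=0\}$. By invariance, $t_0t_1f$ restricts on the fibre $t_1=0$ to a nonzero quadric
$$\alpha y_0y_1-\beta x_1x_2-\gamma\kappa x_1x_3 .$$
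By $(*)$ its divisor has no reduced component. At a node $x_1=x_3=y_0=0$, its linear part $\alpha y_0\mp\beta x_1$ therefore cannot cut two distinct lines on the cone $y_0^2=x_1^2+x_3^2$. So $\alpha^2=\beta^2$. The other nodes give $\alpha^2=\gamma^2$.

After changing the signs of $x_2,x_3$ if necessary, we get the polar part of Family 2. Since $x_1^2,x_2^2,x_3^2$ are independent on $D$, the invariant quadrics vanishing on $D$ are the multiples of $pq$.

\emph{Case (3).} The space $(\Cl(W)\otimes\mathbb Q)^G$ splits according to the characters of $(\ZZ/2)^6/G$. The nontrivial characters correspond to the double covers of $\PP^3$ branched on the four planes of a coline. These four planes are independent, so each such cover is a finite quotient of $\PP^3$ and has class group of rank 1. Hence $\Lambda-H$ is a torsion class.

There are no circuits of size three, so $W$ has isolated singularities. Its general hyperplane section is a smooth K3 surface. Hence its smooth locus is simply connected and $\Cl(W)$ has no torsion. Thus $\Lambda$ is an invariant hyperplane section. It contains the twelve nodes, so $\Lambda=\{x=0\}$.

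Now $xf$ is a cubic of character $\eta$. Modulo $x$ it has the form
$$\alpha_0u_1u_2u_3+\sum_{i=1}^3\alpha_i\mu_iu_{i+1}v_{i+1}v_{i+2},$$
and by $(*)$ its divisor on $\Lambda$ has no reduced component. At a node $u_1=u_2=v_1=0$ its linear part is proportional to $\alpha_1\mu_1u_2\pm\alpha_2v_1$, and $\Lambda$ is the cone $u_1^2=\mu_1^2u_2^2-v_1^2$. So $\alpha_1^2=\alpha_2^2$, and likewise $\alpha_2^2=\alpha_3^2$. These numbers are nonzero, because $u_1u_2u_3$ cuts a reduced curve.

After sign changes the cubic is $P_1P_2P_3+Q_1Q_2Q_3+2\alpha u_1u_2u_3$. In the coordinates of (\ref{torus}) its zeros are given by $\tau+\tau^{-1}+2\alpha=0$. A level curve of $\tau$ on $\Lambda$ has equation
$$(\tau_1^2+1)(\tau_2^2+1)(\tau+\tau_1^2\tau_2^2/\tau)=8\mu_1\mu_2\mu_3\tau_1^2\tau_2^2 .$$
Its closure meets $\tau_1=0$ transversally, so it has a reduced component. Hence $\alpha=\pm1$. Changing the signs of $u_1$ and $\mu_3$ if necessary, we get $\alpha=1$, which is the polar part of Family 3. The images of the nodes span the plane $z_\eta=0$. So the invariant quadrics vanishing on $D$ are the multiples of $x^2$.
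\end{proof}

\section{The moduli space and the 4-nodal Burniat type surfaces}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{config} and Theorem \ref{equations}, every pair $(S,A)$ is of type (K), (B), (1), (2) or (3). The last four types are characterized by the failure of (K) together with the rank $0,1,2,3$ of $\Phi$. So each of them defines an open subset of the moduli space. By Kuranishi's theorem, all irreducible components of these subsets have dimension at least $10\chi-2K^2=4$.

By Proposition \ref{Bur} and Theorem \ref{equations}, the surfaces of each of these four types are birational to fibres of a single family over an open subset of $\CC^4$. Stratify the base so that the fibres have a simultaneous resolution over each stratum. Only the open stratum can dominate a component of dimension at least 4. So each of the four subsets, if it is not empty, is irreducible and unirational of dimension 4.

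By Theorem \ref{exist}, types (1), (2), (3) occur, and they have fundamental group $(\ZZ/2)^3$. By Proposition \ref{KN}, type (K) has group $(\ZZ/2)^2\times\ZZ/4$. The tertiary Burniat surfaces have group $Q_8\times\ZZ/2$ by \cite{BC1}. So they must be of type (B), and this determines the group of that type. It follows in turn that all the surfaces of \cite{MP1} are of type (K), which is therefore irreducible of dimension 6.

The five subsets are distinguished by the topological invariants $\pi_1(S)$ and $r(S)$, and their union is open and closed. Hence they are connected components.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The three groups have order 16 and surject onto $(\ZZ/2)^3$, and none of them appears in Theorem \ref{main}. Component i) is the only one for which $a^2=0$ for some nonzero $a\in H^1(S,\FF_2)$. The other four are distinguished by $r(S)$.
\end{proof}

\begin{rem}\label{corr}
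We use the notation of \cite{BC3}, arXiv version. There the three elliptic curves are double covers of the Fermat conics with coordinates $x_j,u_j,z_j$. The hypersurface $\hat X$ is given by
$$(x_1+ix_2)(u_1+iu_2)(z_1+iz_2)=x_3u_3z_3 .$$
The group $Q_8\times\ZZ/2$ is obtained from $G_D$, while $P$ is attributed to $G_E$, $G_F$, $G_G$.

By Table 3 of \cite{BC3}, these four groups share a subgroup of order 8 which leaves the coordinates of index 1 and 2 unchanged. The group $G_D$ is generated over it by the simultaneous sign change of $x_1,u_1,z_1$, and $G_E$ by that of $x_2,u_1,z_2$. Consider the substitution
$$(x_1,x_2)\mapsto(-x_2,x_1),\qquad(z_1,z_2)\mapsto(z_2,-z_1).$$
It preserves the equation of $\hat X$, it only permutes the coefficients defining the elliptic curves, and it conjugates $G_D$ into $G_E$. The same substitution on the other pairs of factors works for $G_F$ and $G_G$.

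So the four groups give one and the same family. The 4-nodal Burniat type surfaces therefore form two families, lying in the components i) and ii) of Theorem \ref{main}.
\end{rem}

\end{document}
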